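\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newcommand{\tnext}{{\circ}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{Intuitionistic temporal logics of compact, measure-preserving and Euclidean systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intuitionistic temporal logic with `next', `eventually', the topological `henceforth' and the universal modality over three standard classes of dynamical systems. We prove that the logic of measure-preserving systems is decidable, and that Poincar\'e's recurrence theorem is its only law beyond those of arbitrary systems. The logic of compact metric systems is also decidable, and has no additional laws. On manifolds the situation is the opposite: the valid formulas are not computably enumerable. This holds for every class of locally connected systems with a member satisfying a weak instability condition. It applies to the continuous maps of $\mathbb R^n$ for each $n\geq1$, and to the measure-preserving maps of the unit interval.
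\end{abstract}

\section{Introduction}

A continuous map acts on the open sets of a space by preimage, and open sets are truth values for intuitionistic logic. A dynamical system is therefore a model of intuitionistic temporal logic. One of the main reasons to study these models is the hope of a decision procedure for statements about long-term behaviour. However, theorems of dynamics seldom concern arbitrary spaces. They assume that the space is compact, that the map preserves a measure, or that the space is a manifold. In this paper we determine what each of these assumptions does to the decision problem.

\paragraph{State-of-the-art.}
Dynamic topological logic ($\bf DTL$) combines classical temporal logic with an interior operator \cite{ADN,KM}. Kremer and Mints \cite{KM} observed that it expresses the Poincar\'e recurrence theorem, and for this reason drew attention to the logic of the measure-preserving maps of $[0,1]$. Konev et al.\ proved that $\bf DTL$ is undecidable \cite{Konev}, and that over homeomorphisms it is not computably enumerable \cite{KonevH}. It is decidable over minimal systems \cite{Minimal}.

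Fern\'andez-Duque \cite{ITLc} showed that the intuitionistic language with $\tnext$, $\Diamond$ and $\forall$ still expresses recurrence, and is decidable over the class of all systems. Boudou, Di\'eguez and Fern\'andez-Duque \cite{JSL} axiomatized this logic. They also proved that its $\forall$-free fragment is complete for several concrete spaces, including $\mathbb R^n$ for $n\geq2$. Our starting point is the work of Boudou, Di\'eguez, Fern\'andez-Duque and Romero \cite{BDFR}, who interpreted $\Box\varphi$ as the largest invariant open set on which $\varphi$ holds. They used the map $x\mapsto2x$ on $\mathbb R$ to separate this semantics from the relational one of \cite{CSL}. The sequel \cite{Jungle} found that Euclidean spaces validate extra principles involving $\Box$, and proposed calculi that are sound for $\mathbb R$ and for $\mathbb R^n$. These works do not settle the decision problem for compact or measure-preserving systems in the full language, nor for Euclidean spaces in the presence of $\Box$ or $\forall$.

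\paragraph{Our contribution.}
We prove three theorems.
\begin{enumerate}
\item Every falsifiable formula is falsified by a continuous map of the Cantor space, and the logic of compact metric systems is decidable (Theorem~\ref{ThmCompact}).
\item A formula is valid on all measure-preserving systems if and only if it follows, over arbitrary systems, from a computable finite list of instances of the recurrence axiom $p\to\neg\neg\tnext\Diamond p$. Hence this logic is decidable too (Theorem~\ref{ThmMeasure}). For the $\Box$-free language we obtain a complete calculus.
\item The logic of any class of locally connected systems with an unstable member is not computably enumerable (Theorem~\ref{ThmConnected}). Thus the Euclidean calculi of \cite{Jungle} are incomplete and have no sound and complete effective extension. The proof also shows that the $\bf DTL$ of the class considered by Kremer and Mints has no effective axiomatization.
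\end{enumerate}

The positive results use finite non-deterministic quasimodels, a method due to Fern\'andez-Duque \cite{ITLc}. The usual unwinding of a quasimodel keeps only the paths that fulfil their eventualities, and this destroys compactness. We replace it by a tree of successive corrections to a path, spaced so that their limits also fulfil all eventualities. For the negative result we regard an orbit as a word, in such a way that moving through a connected set rewrites the word. The idea of turning string rewriting into a connectivity problem appears, in a finite setting, in Wrochna's work on reconfiguration \cite{Wrochna}.

\paragraph{Layout.}
Section~\ref{SecSem} fixes the language and its semantics, and Section~\ref{SecQuasi} extracts finite quasimodels from models. Sections~\ref{SecCompact} and~\ref{SecMeasure} treat compact and measure-preserving systems. Section~\ref{SecConnected}, which depends only on Section~\ref{SecSem}, treats locally connected systems. Section~\ref{SecConc} poses some questions.

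\section{Syntax and semantics}\label{SecSem}

\subsection{Dynamical systems}

A \emph{dynamical system} is a pair $(X,S)$, where $X$ is a non-empty topological space and $S\colon X\to X$ is continuous. The \emph{orbit} of $x$ is the sequence $(S^nx)_{n\geq0}$. A set $U$ is \emph{invariant} if $S[U]\subseteq U$. We write $A^\circ$ and $\overline A$ for interior and closure, and neighbourhoods are always open. Posets carry the topology whose open sets are the up-sets, and ${\uparrow}w=\{v:v\seq w\}$.

\begin{definition}
A system is \emph{non-wandering} if every non-empty open set $U$ meets $S^{-n}U$ for some $n\geq1$. It is \emph{measure-preserving} if there is a Borel probability measure $\mu$, positive on non-empty open sets, with $\mu(S^{-1}A)=\mu(A)$ for all Borel $A$.
\end{definition}

Measure-preserving systems are non-wandering, because the sets $S^{-n}U$ have the same positive measure and so cannot be pairwise disjoint. This is the topological form of Poincar\'e's theorem.

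\subsection{Formulas and models}

The language $\cL_\forall$ is built from propositional variables and $\bot$ using $\wedge,\vee,\to$ and the modalities $\tnext,\Diamond,\Box,\forall$. We abbreviate $\varphi\to\bot$ by $\neg\varphi$. The sublanguage $\cL$ omits $\forall$, the sublanguage $\cL_\Box$ omits $\forall$ and $\Diamond$, and $\cL_{\Diamond\forall}$ omits $\Box$. The set of subformulas of $\varphi$ is ${\rm sub}(\varphi)$.

\begin{definition}[\cite{BDFR,ITLc}]
A \emph{model} is a dynamical system with an open set $\val p$ for each variable $p$. We interpret $\bot,\wedge,\vee$ as $\varnothing,\cap,\cup$, and put
\begin{align*}
\val{\varphi\to\psi}&=\big((X\setminus\val\varphi)\cup\val\psi\big)^\circ,&
\val{\tnext\varphi}&=S^{-1}\val\varphi,\\
\val{\Box\varphi}&=\textstyle\bigcup\{U\subseteq\val\varphi:U\text{ open and invariant}\},&
\val{\Diamond\varphi}&=\textstyle\bigcup_{n\geq0}S^{-n}\val\varphi.
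\end{align*}
The set $\val{\forall\varphi}$ is $X$ if $\val\varphi=X$, and is empty otherwise. A formula $\varphi$ is \emph{valid} on a system if $\val\varphi=X$ in every model based on it.
\end{definition}

We will use two simple facts. First, $\val{\Box\varphi}=\val{\varphi\wedge\tnext\Box\varphi}$, since the right-hand side is an invariant open subset of $\val\varphi$ containing $\val{\Box\varphi}$. Second, restricting a model to an invariant open set $Y$ does not change the truth of $\cL$-formulas at points of $Y$. This follows by induction on formulas.

\section{Quasimodels}\label{SecQuasi}

In this section we adapt the quasimodels of \cite{ITLc} to our language. Throughout, $\Sigma\subseteq\cL_\forall$ is finite and closed under subformulas.

\subsection{Labelled frames and fair paths}

\begin{definition}\label{DefFrame}
A \emph{labelled frame} is a tuple $(W,\peq,R,\ell)$, where $(W,\peq)$ is a finite non-empty poset, $R$ is a serial relation on $W$, and $\ell\colon W\to2^\Sigma$ is monotone. We require the following for formulas in $\Sigma$.
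\begin{enumerate}[label=(\alph*)]
\item $\bot\notin\ell(w)$, and membership in $\ell(w)$ obeys the truth tables for $\wedge$ and $\vee$.
\item $\varphi\to\psi\in\ell(w)$ iff every $v\seq w$ with $\varphi\in\ell(v)$ has $\psi\in\ell(v)$.
\item $\forall\varphi\in\ell(w)$ iff $\varphi\in\ell(v)$ for all $v\in W$.
\item\label{ItStep} If $w\mathrel Rv$, then
\begin{align*}
\tnext\varphi\in\ell(w)&\iff\varphi\in\ell(v),\\
\Diamond\varphi\in\ell(w)&\iff\varphi\in\ell(w)\text{ or }\Diamond\varphi\in\ell(v),\\
\Box\varphi\in\ell(w)&\iff\varphi\in\ell(w)\text{ and }\Box\varphi\in\ell(v).
\end{align*}
\item (Forward confluence.) If $w\mathrel Rv$ and $w\peq w'$, then $w'\mathrel Rv'$ for some $v'\seq v$.
\end{enumerate}
\end{definition}

We call the elements of $W$ \emph{states}. A \emph{path} is a finite or infinite sequence $z_0\mathrel Rz_1\mathrel R\cdots$. We write $\sigma z$ for $z$ without its first entry, and $z|N$ for its first $N$ entries. A sequence $y$ \emph{dominates} $z$ if $y_n\seq z_n$ at every position $n$ of $z$. By forward confluence, a path $z$ is dominated by a path starting at any given $v\seq z_0$.

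An infinite path $z$ is \emph{fair} if, whenever $\Diamond\varphi\in\ell(z_n)$, there is $k\geq n$ with $\varphi\in\ell(z_k)$. By \ref{ItStep}, this says that for each $\Diamond\varphi\in\Sigma$ the path infinitely often visits the set $\{w:\varphi\in\ell(w)\text{ or }\Diamond\varphi\notin\ell(w)\}$. In particular, fairness depends only on a tail of the path.

Recall the \emph{lasso principle}. If a finite graph has an infinite path from a given vertex that visits each of finitely many given sets infinitely often, then it has an ultimately periodic one. Moreover, the existence of such a path is decidable.

The formula $\Box\varphi$ may fail at a point whose whole orbit satisfies $\varphi$. To account for this, define $Z^0_\varphi=\{w:\varphi\notin\ell(w)\}$ for $\Box\varphi\in\Sigma$. Let $Z^{k+1}_\varphi$ consist of $Z^k_\varphi$ and all $w$ such that
\begin{enumerate}[label=(\roman*)]
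\item $w\mathrel Rv$ for some $v\in Z^k_\varphi$, or
\item some fair path from $w$ is dominated by a path lying entirely in $Z^k_\varphi$.
\end{enumerate}
These sets stabilize at a set $Z_\varphi$.

\begin{definition}
A \emph{$\Sigma$-quasimodel} is a labelled frame in which every state starts a fair path, and $\Box\varphi\in\Sigma\setminus\ell(w)$ implies $w\in Z_\varphi$. It \emph{falsifies} $\varphi\in\Sigma$ if $\varphi\notin\ell(w)$ for some $w$.
\end{definition}

It is decidable whether a finite structure is a quasimodel. For (ii), apply the lasso principle to the graph of pairs $w\peq v$ with $v\in Z^k_\varphi$.

\subsection{From models to quasimodels}

The \emph{type} of a point $x$ in a model is $t(x)=\{\varphi\in\Sigma:x\in\val\varphi\}$.

\begin{lemma}\label{LemExtract}
For every model there are a $\Sigma$-quasimodel, of size bounded by a computable function of $|\Sigma|$, and a continuous surjection $m\colon X\to W$ such that
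\begin{enumerate}[label=(\alph*)]
\item $\ell(m(x))=t(x)$ and $m(x)\mathrel Rm(Sx)$ for all $x$;
\item\label{ItActual} if $w\mathrel Rv$, there is $x$ with $t(x)=\ell(w)$ and $m(Sx)=v$;
\item\label{ItConstant} $m$ is constant on every open set on which $t$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $|\Sigma\setminus t(x)|$, define $m(x)=(t(x),M(x))$, where
\[M(x)=\big\{m(y):t(y)\supsetneq t(x)\text{ and }x\in\overline{m^{-1}(m(y))}\big\}.\]
These pairs are a version of the `moments' of \cite{ITLc}. Let $W=m[X]$, and write its elements as $w=(\ell(w),M(w))$. Put $b_0=0$ and $b_{k+1}=2^{|\Sigma|+b_k}$. At most $b_k$ states have $|\Sigma\setminus\ell(w)|<k$, so $|W|\leq b_{|\Sigma|+1}$.

Write $w\sqsubseteq v$ if $\ell(w)=\ell(v)$ and $M(w)\supseteq M(v)$. Let $\peq$ be the transitive closure of the relation `$w\sqsubseteq v$ or $v\in M(w)$'. This is a partial order, since $\sqsubseteq$ is one and steps of the second kind strictly increase the label. Put $w\mathrel Rv$ if there is $x$ with $m(x)\sqsubseteq w$ and $m(Sx)=v$. Claims (a)--(c) are immediate.

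For $x\in X$, consider its neighbourhood
\[N_x=\bigcap_{\varphi\in t(x)}\val\varphi\ \setminus\ \bigcup\big\{\overline{m^{-1}(w)}:x\notin\overline{m^{-1}(w)}\big\}.\]
If $y\in N_x$, then $t(y)\supseteq t(x)$. If the inclusion is strict, then $m(y)\in M(x)$, and otherwise $M(y)\subseteq M(x)$. In both cases $m(x)\peq m(y)$, so $m$ is continuous. If $x\notin\val{\varphi\to\psi}$, then $N_x$ meets $\val\varphi\setminus\val\psi$. This gives the witness required by Definition~\ref{DefFrame}(b). The rest of conditions (a)--(d) of that definition follow directly from the semantics.

For forward confluence, let $x$ witness $w\mathrel Rv$. It suffices to consider the two kinds of steps that generate $\peq$. If $w\sqsubseteq w'$, then $x$ also witnesses $w'\mathrel Rv$. If $w'\in M(w)\subseteq M(x)$, there is $y\in S^{-1}N_{Sx}$ with $m(y)=w'$, and then $w'\mathrel Rm(Sy)\seq v$. Thus we have a labelled frame. The image of an orbit is a fair path, so every state starts one.

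Finally, fix $\Box\varphi\in\Sigma$. The set $W\setminus Z_\varphi$ is closed under $R$, and all its labels contain $\varphi$. Let $V$ be the set of points $x$ whose orbit lies in $\val\varphi$ and which have $m(S^nx)\notin Z_\varphi$ for some $n$. Then $V$ is invariant and contains $m^{-1}[W\setminus Z_\varphi]$.

We show that $V$ is open. Take $x\in V$ and $n$ as above. By (ii) and K\"onig's lemma, there is $k\geq n$ such that no path in $Z_\varphi$ dominates $m(S^nx),\dots,m(S^kx)$. The points $y$ with $m(S^iy)\seq m(S^ix)$ for all $i\leq k$ form a neighbourhood of $x$. Each such $y$ has $m(S^jy)\notin Z_\varphi$ for some $j\leq k$. Its orbit satisfies $\varphi$ up to time $j$ by domination, and afterwards because it stays outside $Z_\varphi$. So $y\in V$.

It follows that $V\subseteq\val{\Box\varphi}$, and hence $w\notin Z_\varphi$ implies $\Box\varphi\in\ell(w)$.
\end{proof}

\section{Compact systems}\label{SecCompact}

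This section is devoted to the following result.

\begin{theorem}\label{ThmCompact}
For $\varphi\in\cL_\forall$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ is valid on all dynamical systems;
\item $\varphi$ is valid on all compact metrizable systems;
\item $\varphi$ is valid on all systems based on the Cantor space;
\item no ${\rm sub}(\varphi)$-quasimodel falsifies $\varphi$.
\end{enumerate}
The logic of compact metrizable systems is decidable.
\end{theorem}

We unwind a quasimodel in two ways at once. The \emph{compact} unwinding proves Theorem~\ref{ThmCompact}, and the \emph{recurrent} unwinding is used in Section~\ref{SecMeasure}.

\subsection{The tree of corrections}

Fix a $\Sigma$-quasimodel. Choose a finite set $F$ of ultimately periodic fair paths, closed under $\sigma$, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If some fair path from $w$ visits $v$ infinitely often, then $F$ contains such a path. In particular, every state starts a path in $F$.
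\item\label{F2} For $\Box\varphi\in\Sigma$ and $w\in Z_\varphi$, there is a designated path $z^{\varphi,w}\in F$ from $w$. If $w\in Z^{k+1}_\varphi\setminus Z^k_\varphi$, then either $\sigma z^{\varphi,w}=z^{\varphi,v}$ for some $v\in Z^k_\varphi$, or $z^{\varphi,w}$ is dominated by a path in $Z^k_\varphi$.
\end{enumerate}
The lasso principle provides these paths, by induction on $k$ in \ref{F2}. Each has finitely many shifts, so $F$ can be taken finite. Put $B=|F|$. A path in $F$ visits all of its states within its first $B$ positions.

A \emph{root} is a pair $(z,i)$ with $z\in F$, where $i=0$ in the compact unwinding and $i\in\mathbb N$ in the recurrent one. \emph{Terms} are generated from roots by forming triples $(\alpha,u,\beta)$, where $\alpha,\beta$ are terms and $u$ is a non-empty finite word over $W$. Such a triple represents a point which stays near $\alpha$ while passing through the states $u$, and then becomes $\beta$. Accordingly, we define
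\[
\tau(z,i)=z,\qquad \tau(\alpha,u,\beta)=u\,\tau(\beta),\qquad
S(\alpha,u,\beta)=\begin{cases}\beta&\text{if }|u|=1,\\(S\alpha,\sigma u,\beta)&\text{otherwise.}\end{cases}
\]
On roots, $S(z,i)$ is $(\sigma z,0)$ in the compact unwinding and $(\sigma z,i+1)$ in the recurrent one. Then $\tau(S\alpha)=\sigma\tau(\alpha)$ and $S^{|u|}(\alpha,u,\beta)=\beta$. Hence every term is eventually mapped to a root.

Every root \emph{admits} all roots of the form $(z,0)$. In the recurrent unwinding we also fix an enumeration of the terms, and let a root with counter $i$ admit the first $i$ of them as well.

\begin{definition}
Every root is a \emph{node}. If $\alpha,\beta$ are nodes and $|u|=N\geq1$, then $(\alpha,u,\beta)$ is a node, called a \emph{child of $\alpha$ of length $N$}, provided that
\begin{enumerate}[label=(N\arabic*)]
\item $u\,\tau(\beta)$ is a path and $u$ dominates $\tau(\alpha)|N$;
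\item\label{N2} $S^{\max(N-B,0)}\alpha$ is a root;
\item\label{N3} the root $S^N\alpha$ admits $\beta$.
\end{enumerate}
\end{definition}

By induction, $S$ sends nodes to nodes, and it sends a child of $\alpha$ of length $N>1$ to a child of $S\alpha$ of length $N-1$. Each $\tau(\alpha)$ is a fair path, as it has a tail in $F$. By \ref{N3}, a node has finitely many children of each length. Children are plentiful in the following sense.
\begin{enumerate}[label=$(\ast)$]
\item\label{Star} Given a node $\alpha$, the following holds for all large $N$. If $y_0,\dots,y_N$ is a path dominating $\tau(\alpha)|N$, and $z\in F$ starts at $y_N$, then $(\alpha,y|N,(z,0))$ is a child of $\alpha$.
\end{enumerate}
Finally, a child of length $N$ does not become a root before time $N$. By \ref{N2}, its own children therefore have length at least $N+B$.

\subsection{From quasimodels to models}

A \emph{branch} is an infinite sequence $(\alpha_k)_{k\geq0}$ in which $\alpha_0$ is a root and each $\alpha_{k+1}$ is a child of $\alpha_k$. Let $X$ be the set of all nodes and branches. The \emph{cone} $C(\alpha)$ consists of $\alpha$, its descendants and the branches through it. Give $X$ the topology generated by the cones and their complements.

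A branch has the cones of its nodes as a neighbourhood base. A node $\alpha$ has a base consisting of the sets $C_n(\alpha)$, obtained from $C(\alpha)$ by removing the cones of the children of length at most $n$. So the nodes of a branch converge to it, and children of $\alpha$ converge to $\alpha$ as their lengths grow.

Extend $S$ to $X$ by sending $(\alpha_k)$ to the branch through $S\alpha_1,S\alpha_2,\ldots$. This makes sense because children of non-roots have length greater than $1$.

\begin{lemma}\label{LemSpace}
The cone of each root is a Cantor space, and $S$ is continuous.
\end{lemma}

\begin{proof}
Identify a point with the set of nodes whose cones contain it. The cone of a root then consists of the chains that contain this root and are closed under parents. This is a closed subset of a countable power of $\{0,1\}$. By \ref{Star} it has no isolated points, so it is a Cantor space.

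If $\alpha$ is not a root, then $S[C(\alpha)]\subseteq C(S\alpha)$. This gives continuity at branches. It also gives $S[C_{n+1}(\alpha)]\subseteq C_n(S\alpha)$ for every node $\alpha$, and hence continuity at nodes.
\end{proof}

The delay $B$ in \ref{N2} serves to keep the limit points fair.

\begin{lemma}\label{LemLimit}
For every branch $x=(\alpha_k)$, the paths $\tau(\alpha_k)$ are eventually constant at each position. Their limit $\tau(x)$ is a fair path, and $\tau(Sx)=\sigma\tau(x)$.
\end{lemma}

\begin{proof}
For $k\geq1$ let $N_k$ be the length of $\alpha_k$, so that $N_{k+1}\geq N_k+B$. Once $N_{k+1}>n$, the sequence $\tau(\alpha_k)_n$ is increasing in the finite poset $W$. So the limit exists. It is clearly a path, and it commutes with the shift.

Suppose that $\Diamond\varphi\in\ell(\tau(x)_n)$. Choose $k\geq1$ with $N_k>n$ and $\tau(\alpha_k)_n=\tau(x)_n$. By \ref{N2}, the tail of $\tau(\alpha_k)$ starting at position $N_{k+1}-B>n$ belongs to $F$. As $\tau(\alpha_k)$ is fair, there is $j$ with $n\leq j<N_{k+1}$ and $\varphi\in\ell(\tau(\alpha_k)_j)$. At position $j$ all later paths lie above this one, so $\varphi\in\ell(\tau(x)_j)$.
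\end{proof}

Put $\pi(x)=\tau(x)_0$. We have $\pi(x)\seq\pi(\alpha)$ for $x\in C(\alpha)$, and every branch $x$ has $\pi(\alpha_k)=\pi(x)$ for large $k$. Thus $\pi\colon X\to W$ is continuous. It is onto by \ref{F1}. For $\varphi\in\Sigma$ let $X_\varphi$ be the open set $\{x:\varphi\in\ell(\pi(x))\}$, and interpret each variable $p\in\Sigma$ by $X_p$.

\begin{lemma}\label{LemTruth}
In both unwindings, $\val\varphi=X_\varphi$ for all $\varphi\in\Sigma$.
\end{lemma}

\begin{proof}
We use induction on formulas. The cases of variables, $\bot$, $\wedge$, $\vee$ and $\forall$ are immediate. Those of $\tnext$ and $\Diamond$ hold because $(\pi(S^nx))_n=\tau(x)$ is a fair path.
\medskip

\noindent($\varphi\to\psi$) The open set $X_{\varphi\to\psi}$ misses $X_\varphi\setminus X_\psi$, which gives one inclusion. Conversely, let $\alpha\notin X_{\varphi\to\psi}$ be a node. Choose $v\seq\pi(\alpha)$ whose label contains $\varphi$ and not $\psi$, and a path from $v$ dominating $\tau(\alpha)$. By \ref{Star}, $\alpha$ has arbitrarily long children in $\pi^{-1}(v)$. So $\alpha\notin\val{\varphi\to\psi}$. A branch outside $X_{\varphi\to\psi}$ is a limit of such nodes, and so is also outside the open set $\val{\varphi\to\psi}$.
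\medskip

\noindent($\Box\varphi$) The set $X_{\Box\varphi}$ is an invariant open subset of $X_\varphi$. Conversely, let $D=X\setminus\val{\Box\varphi}$. This set is closed, contains $X\setminus X_\varphi$, and satisfies $S^{-1}D\subseteq D$.

We first show by induction on $k$ that $(z^{\varphi,w},i)\in D$ for all $w\in Z^k_\varphi$ and all counters $i$. This is clear for $k=0$ and in the first case of \ref{F2}. In the second case, let $y$ be the dominating path. For large $N$, our root $\alpha$ has the child
\begin{equation}\label{EqChild}
\big(\alpha,\ y|N,\ (z^{\varphi,y_N},0)\big).
\end{equation}
Its image under $S^N$ is in $D$ by the induction hypothesis, so the child is in $D$. These children converge to $\alpha$, and hence $\alpha\in D$.

Now let $\alpha\notin X_{\Box\varphi}$ be any node. If $\varphi$ fails somewhere on its orbit, then $\alpha\in D$. Otherwise no label on $\tau(\alpha)$ contains $\Box\varphi$, so $\tau(\alpha)$ lies in $Z_\varphi$. The children \eqref{EqChild} with $y=\tau(\alpha)$ again show that $\alpha\in D$. Branches are handled by taking limits, as before.
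\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCompact}]
Clearly (a) implies (b) and (b) implies (c). The compact unwinding has finitely many roots, so it is a Cantor space by Lemma~\ref{LemSpace}. Thus (c) implies (d) by Lemma~\ref{LemTruth}. Lemma~\ref{LemExtract} shows that (d) implies (a), and that it suffices to inspect quasimodels of computably bounded size. This gives the decision procedure.
\end{proof}

\section{Measure-preserving systems}\label{SecMeasure}

The recurrence axiom \cite{ITLc} is
\[{\rm PR}(\psi):=\psi\to\neg\neg\tnext\Diamond\psi.\]
It is true throughout a model exactly when every non-empty open subset of $\val\psi$ contains a point that visits $\val\psi$ at a positive time. So it is valid on non-wandering systems. We will show that finitely many of its instances account for everything that an invariant measure implies about a given formula.

Given $\varphi$, let $\Sigma={\rm sub}(\varphi)$ and define, for $a\subseteq\Sigma$,
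\[\gamma_a=\bigwedge_{\psi\in a}\psi\wedge\bigwedge_{\psi\in\Sigma\setminus a}\neg\psi,
\qquad
{\rm Rec}_\varphi=\bigwedge_{A\subseteq2^\Sigma}{\rm PR}\Big(\bigvee_{a\in A}\gamma_a\Big).\]

\begin{theorem}\label{ThmMeasure}
For $\varphi\in\cL_\forall$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ is valid on all non-wandering systems;
\item $\varphi$ is valid on all measure-preserving systems;
\item $\varphi$ is valid on all measure-preserving systems based on complete separable metric spaces;
\item $\forall{\rm Rec}_\varphi\to\varphi$ is valid on all dynamical systems.
\end{enumerate}
For $\varphi\in\cL$, they are also equivalent to validity on all measure-preserving systems based on the Cantor space. These conditions are decidable.
\end{theorem}

\subsection{Recurrent quasimodels}

\begin{definition}
A quasimodel is \emph{recurrent} if every finite path is dominated by a fair path that returns to its own first state infinitely often.
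\end{definition}

A path in a quasimodel need not come from an orbit, so recurrence is not automatically inherited from a model. We obtain it by splicing orbits at points where the type is locally constant.

\begin{lemma}\label{LemRecurrent}
If $\forall{\rm Rec}_\varphi\to\varphi$ fails in some model, then some recurrent quasimodel falsifies $\varphi$.
\end{lemma}

\begin{proof}
In such a model ${\rm Rec}_\varphi$ holds everywhere and $\varphi$ fails somewhere. The set $G_a=\val{\gamma_a}$ is the interior of the set of points of type $a$. Let $\mathcal G=\{a:G_a\neq\varnothing\}$, and write $G_A=\bigcup_{a\in A}G_a$ for $A\subseteq\mathcal G$. The set $G_{\mathcal G}$ is dense: in a non-empty open set, it contains any point whose type is maximal there. Our assumption gives the following.
\begin{enumerate}[label=$(\dagger)$]
\item\label{Dag} Every non-empty open subset of $G_A$ contains a point that visits $G_A$ at a positive time.
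\end{enumerate}

Write $a\Rightarrow b$ if some orbit visits $G_a$ and later $G_b$. We claim that the reflexive transitive closure $\Rightarrow^*$ is an equivalence relation on $\mathcal G$. Otherwise there are $a\Rightarrow b$ with $b\notin A:=\{c:c\Rightarrow^*a\}$. Let $n$ be least such that $G_A\cap S^{-n}G_{\mathcal G\setminus A}\neq\varnothing$. By \ref{Dag}, some point of this open set visits $G_A$ at a time $k\geq1$. If $k\leq n$, this contradicts the choice of $n$. If $k>n$, it gives $c\Rightarrow c'$ with $c\notin A$ and $c'\in A$, which is impossible. This proves the claim.

For each equivalence class $E$, let $O_E=\bigcup_{n\geq0}S^{-n}G_E$. These open sets are pairwise disjoint. Add to $\Sigma$ fresh variables $g_E,o_E$ denoting $G_E,O_E$, and apply Lemma~\ref{LemExtract} to the enlarged set. The resulting quasimodel falsifies $\varphi$.

The enlarged type is still constant on $G_a$, so $m$ takes a single value $w_a$ there. A point has this enlarged type only if it lies in $G_a$, because of the variables $g_E$. Hence $w_a$ is the only state with its label. Let $W_E=\{w:o_E\in\ell(w)\}$. We need three facts.
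\begin{enumerate}[label=(\arabic*)]
\item \emph{If $w\in W_E$ and $w\mathrel Rv$, then $w\mathrel Rv'$ for some $v'\seq v$ in $W_E$.}

Take $x$ as in Lemma~\ref{LemExtract}\ref{ItActual}, so that $x\in O_E$. If $x\notin G_E$, then $Sx\in O_E$ and we let $v'=v$. Otherwise $x\in G_a$ with $a\in E$, and $w=w_a$. By \ref{Dag}, the non-empty open set $G_a\cap S^{-1}m^{-1}[{\uparrow}v]$ contains a point $y$ with $Sy\in O_E$. Let $v'=m(Sy)$.

\item \emph{If $w\in W_E$ and $a\in E$, there is a path from $w$ to $w_a$.}

The orbit of a point of $m^{-1}(w)$ gives a path to some $w_b$ with $b\in E$. The orbits witnessing $b\Rightarrow^*a$ continue it to $w_a$.

\item \emph{If $a\in E$ and $\Diamond\psi\in\ell(w_a)$, then some path from $w_a$ to $w_a$ passes through a state whose label contains $\psi$.}

Let $n$ be least such that $G_E\cap S^{-n}\val\psi\neq\varnothing$. By \ref{Dag}, a point of this set visits $G_E$ at a time $k\geq1$, and $k>n$ by the choice of $n$. Its orbit gives a path through $\psi$ from some $w_b$ to some $w_c$, with $b,c\in E$. Now apply (2) at both ends.
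\end{enumerate}

Let $z$ be a finite path. Since $G_{\mathcal G}$ meets $m^{-1}[{\uparrow}z_0]$, there is $a$ with $w_a\seq z_0$. Let $E$ be its class. By forward confluence and (1), $z$ is dominated by a path from $w_a$ inside $W_E$. Extend this path back to $w_a$, in at least one step, using seriality, (1) and (2). Append the loops given by (3), one for each $\Diamond\psi\in\ell(w_a)$, and repeat the resulting cycle forever.

This path is fair. Indeed, an eventuality that was never fulfilled would persist until the next visit to $w_a$, and would then be fulfilled on one of the loops.
\end{proof}

\subsection{Constructing periodic points}

\begin{lemma}\label{LemPeriodic}
Periodic points are dense in the recurrent unwinding of a recurrent quasimodel.
\end{lemma}

\begin{proof}
Every non-empty open set contains some $C_n(\alpha)$. Take $N>n$ large enough for \ref{Star}. Let $y$ be a fair path that dominates $\tau(\alpha)|N$ and visits $y_0$ infinitely often. By \ref{F1}, some $z\in F$ starts at $y_N$ and visits $y_0$ infinitely often. The child $\beta=(\alpha,y|N,(z,0))$ satisfies $C(\beta)\subseteq C_n(\alpha)$.

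The counters along the orbit of $\beta$ tend to infinity. So we may choose $T>B$ such that $\tau(\beta)_T=\tau(\beta)_0$, the node $S^{T-B}\beta$ is a root, and $S^T\beta$ admits $\beta$. Define
\[\beta_1=\beta,\qquad\beta_{k+1}=\big(\beta_k,\ \tau(\beta_k)|kT,\ \beta\big).\]
Since $S^{(k-1)T}\beta_k=\beta$, the three conditions on $T$ give (N1)--(N3) for $\beta_{k+1}$. Thus the $\beta_k$ converge to a branch $x\in C(\beta)$. By induction, $S^T\beta_{k+1}=\beta_k$. Continuity now yields $S^Tx=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMeasure}]
We have seen that (a) implies (b), and (b) trivially implies (c). Since $\forall{\rm Rec}_\varphi$ is valid on non-wandering systems, (d) implies (a).

Suppose that (d) fails. By Lemmas~\ref{LemRecurrent}, \ref{LemTruth} and~\ref{LemPeriodic}, $\varphi$ fails on a system $(X,S)$ with dense periodic points. The space $X$ is a countable sum of Cantor spaces, so it has a complete separable metric. Choose a dense sequence $(x_k)_{k\geq1}$ of periodic points, and let $\mu_k$ be the uniform measure on the orbit of $x_k$. Then $\sum_k2^{-k}\mu_k$ is an invariant probability measure, positive on non-empty open sets. So (c) fails.

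Now assume also that $\varphi\in\cL$. Let $X\cup\{\infty\}$ be the one-point compactification of $X$. Let $Y$ be the closure of the set of orbits in $(X\cup\{\infty\})^{\mathbb N}$, equipped with the shift. As $S$ is continuous, every $y\in Y$ with $y_0\neq\infty$ is the orbit of $y_0$. Hence $(X,S)$ is embedded in $Y$ as a dense, invariant open set. It follows that $Y$ is a Cantor space, that it is measure-preserving for the same measure, and that $\varphi$ fails on it.

Finally, (d) is decidable by Theorem~\ref{ThmCompact}.
\end{proof}

The article \cite{JSL} gives a Hilbert calculus whose theorems are exactly the $\cL_{\Diamond\forall}$-formulas valid on all dynamical systems. If $\varphi$ is $\Box$-free, then so is ${\rm Rec}_\varphi$, and we obtain the following.

\begin{corollary}
An $\cL_{\Diamond\forall}$-formula is valid on all measure-preserving systems if and only if it follows from theorems of that calculus and instances of $\rm PR$ by modus ponens and the rule $\psi/\forall\psi$.
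\end{corollary}

\begin{remark}\label{RemOnto}
The restriction to $\cL$ in the claim about the Cantor space is necessary. A measure-preserving map has dense range, so on a compact metric space it is onto and validates $\forall\tnext p\to\forall p$. This formula fails without compactness. Take the doubling map on the circle and a non-periodic point $z$, delete the countable set $\bigcup_{n\geq1}S^{-n}\{z\}$, and make $p$ false only at $z$.
\end{remark}

\section{Locally connected systems}\label{SecConnected}

Recall that a space is \emph{locally connected} if its connected open sets form a base. In this section we show that the preceding theorems have no analogue for such spaces.

\begin{definition}
A metrizable system is \emph{unstable} if it has points $x,z$ such that $z$ is not periodic, $z$ is not in the closure of the orbit of $x$, and for all neighbourhoods $N$ of $x$ and $V$ of $z$, some orbit starting in $N$ enters $V$.
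\end{definition}

\begin{example}\label{ExUnstable}
The map $x\mapsto2x$ on $\mathbb R^n$ is unstable: take the origin and any other point. The tent map $x\mapsto1-|2x-1|$ on $[0,1]$ preserves Lebesgue measure and is unstable, as witnessed by $0$ and $1$. Every manifold of positive dimension has an unstable homeomorphism. Take one that doubles coordinates near the origin of a chart and is the identity outside a compact subset of that chart.
\end{example}

\begin{theorem}\label{ThmConnected}
Let $\Omega$ be a class of systems based on locally connected spaces, at least one of which is unstable. Then neither the $\cL_\Box$-formulas nor the $\cL_{\Diamond\forall}$-formulas valid on $\Omega$ form a computably enumerable set.
\end{theorem}

\subsection{Rewriting along an orbit}By the theorem of Markov and Post \cite{Post}, there is a finitely presented monoid with undecidable word problem. Fix one, with generating set $\Gamma$, and write $s\equiv t$ if the words $s,t$ are equal in it. Since $\equiv$ is computably enumerable, its complement is not.

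Fix $s,t\in\Gamma^*$. Our \emph{letters} are the generators, a blank $0$, a padding letter $1$ that denotes the identity, and brackets $\langle$ and $\rangle$. A \emph{rule} is one of the following pairs of non-empty words of equal length. Rules may be applied in either direction.
\begin{enumerate}[label=(R\arabic*)]
\item The defining relations, padded with $1$'s, and $(1g,\,g1)$ for $g\in\Gamma$.
\item $(\,0\langle\,,\ \langle1\,)$.
\item $(\,0^{|s|+2},\ \langle s\rangle\,)$.
\end{enumerate}
A position $n$ of a word $w$ is \emph{sound} if either $w_n$ is not a right bracket, or $w_0\cdots w_n$ ends in $\langle u\rangle$ for some $u\in(\Gamma\cup\{1\})^*$ with $u\equiv s$.

\begin{lemma}\label{LemRewrite}
Applying a rule does not change the set of sound positions. If $s\equiv t$, then some word $0^L$ can be rewritten to a word containing $\langle t\rangle$.
\end{lemma}

\begin{proof}
Suppose that $n$ is sound before a step and carries a right bracket after it. If the rewritten factor includes $n$, then the step creates $\langle s\rangle$ there. Otherwise a factor $\langle u\rangle$ with $u\equiv s$ already ended at $n$. A step that meets this factor but avoids $n$ is either (R1) inside $u$ or (R2) at its left bracket, and neither changes the value of $u$. So $n$ remains sound. The converse holds because steps are reversible.

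For the second claim, create $\langle s\rangle$ at the right end of a long blank word, and add enough padding by (R2). Use (R1) to follow a derivation of $s\equiv t$, and then remove the padding.
\end{proof}

Next we turn rewriting into a continuous motion. For each rule $r=(u,v)$ and each $j\in\{0,1,2\}$, introduce a \emph{block} $r^j=r^j_0\cdots r^j_{|u|-1}$ of new symbols. Let $P$ be the set of all letters and new symbols. Order it by the following inequalities, read position by position:
\begin{equation}\label{EqZigzag}
u\succ r^0\prec r^1\succ r^2\prec v.
\end{equation}
A word over $P$ is \emph{complete} if it is a concatenation of letters and blocks. Its \emph{reading} is obtained by replacing $r^0,r^1$ by $u$ and $r^2$ by $v$.

A pair $(c,d)\in P^2$ is \emph{matched} if $c=r^j_i\iff d=r^j_{i+1}$ whenever $r^j_i,r^j_{i+1}$ are consecutive symbols of a block. If all consecutive pairs of an infinite word are matched, then it is complete, except that the beginning of its first block may be missing.

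Take variables $p_c$ for $c\in P$ and one more variable $q$. Let $\rho$ be the conjunction of
\begin{gather*}
\bigvee_{c\in P}p_c,\qquad p_0\vee q,\qquad\tnext q\to q,\qquad
p_c\wedge p_d\to\bigvee_{e\seq c,d}p_e\quad(c,d\in P),\\
p_c\wedge\tnext p_d\to\bigvee_{e\succ c}p_e\vee\tnext\bigvee_{e\succ d}p_e\quad((c,d)\text{ not matched}).
\end{gather*}
Writing $\langle t\rangle=c_0\cdots c_k$, let $\chi=\bigwedge_{i\leq k}\tnext^ip_{c_i}$. The formulas used in the reduction are
\[\theta_{s,t}=\Box\rho\to q\vee\Box\neg\chi,\qquad
\theta'_{s,t}=\forall\rho\to q\vee\neg\Diamond\chi.\]

\subsection{Validity}

Consider any model. For $y\in\val\rho$, the set $\{c:y\in\val{p_c}\}$ is non-empty and directed, so it has a greatest element $\lambda(y)$. The map $\lambda\colon\val\rho\to P$ is continuous.

Let $U$ be the set of points whose whole orbit lies in $\val\rho$. For $y\in U$, put $w(y)=(\lambda(S^ny))_{n\geq0}$. The last group of conjuncts of $\rho$ ensures that consecutive pairs of $w(y)$ are matched. Call $y\in U$ \emph{good} if there is a finite word $h$ such that $h\,w(y)$ is complete and all positions of its reading are sound. The set of good points is invariant.

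\begin{lemma}\label{LemGood}
If $X$ is locally connected, then every good point of $U^\circ$ has a neighbourhood of good points.
\end{lemma}

\begin{proof}
Let $h$ witness that $x\in U^\circ$ is good. Choose a connected neighbourhood $N\subseteq U^\circ$ of $x$ on which $\lambda(y)\seq\lambda(x)$.

We first adjust the prefix for each $y\in N$. If $h$ does not end in the middle of a block, let $h(y)=h$. Otherwise $\lambda(x)=r^j_i$ with $i>0$. Exactly one of the words in \eqref{EqZigzag} that dominate $r^j$ has $\lambda(y)$ at position $i$. Obtain $h(y)$ by replacing the last $i$ symbols of $h$ by the first $i$ symbols of this word. In both cases, $w^+(y)=h(y)w(y)$ is complete and each of its symbols is a continuous function of $y\in N$.

Fix a position $n$ and a point $y\in N$. For $y'$ near $y$, the word $w^+(y')$ dominates $w^+(y)$ up to the end of the letter or block containing $n$. Letters are maximal in $P$ and both words are complete. So on this initial segment, $w^+(y')$ arises from $w^+(y)$ by replacing some whole blocks by words above them in \eqref{EqZigzag}. The two readings of the segment therefore differ by applications of rules.

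By Lemma~\ref{LemRewrite}, the soundness of $n$ is a locally constant property of $y$. It holds at $x$ and $N$ is connected, so it holds throughout $N$. As $N$ does not depend on $n$, all points of $N$ are good.
\end{proof}

\begin{lemma}\label{LemValid}
If $s\not\equiv t$, then $\theta_{s,t}$ and $\theta'_{s,t}$ are valid on all locally connected systems.
\end{lemma}

\begin{proof}
Let $O$ be the set of good points of $\val{\Box\rho}\subseteq U^\circ$. It is invariant, and it is open by Lemma~\ref{LemGood}. No good point satisfies $\chi$, since the last position of a factor $\langle t\rangle$ is not sound. Hence $\Box\neg\chi$ and $\neg\Diamond\chi$ hold on $O$.

If $x\in\val{\Box\rho}\setminus\val q$, then the orbit of $x$ avoids $\val q$. So $w(x)=000\cdots$ and $x\in O$. This proves $\theta_{s,t}$, and also $\theta'_{s,t}$ because $\val{\forall\rho}\subseteq\val{\Box\rho}$.
\end{proof}

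\subsection{Countermodels}

\begin{lemma}\label{LemRefute}
Suppose that $s\equiv t$ and that $x,z$ witness that $(X,S)$ is unstable. Then there is a model based on $(X,S)$ with $\val\rho=X$, $x\notin\val q$ and $x\in\overline{\val{\Diamond\chi}}$.
\end{lemma}

\begin{proof}
Take a derivation from $0^L$ as in Lemma~\ref{LemRewrite}, and subdivide each step using \eqref{EqZigzag}. This gives complete words $e_0\seq e_1\peq e_2\seq\cdots\peq e_{2k}$ of length $L$, where $e_0=0^L$ and $e_{2k}$ contains $\langle t\rangle$. Choose $k$ interior points of $[0,1]$. Assign to them the words of odd index, and to the complementary intervals those of even index, in order. We obtain a continuous map $e\colon[0,1]\to P^L$, equal to $e_0$ near $0$ and to $e_{2k}$ near $1$.

Since $z$ is not periodic, it has a neighbourhood $V$ such that the sets $S^{-j}V$, for $0\leq j<L$, are pairwise disjoint. We may take $V$ disjoint from the orbit of $x$. Let $g\colon X\to[0,1]$ be continuous, with $g(z)=1$ and closed support $K\subseteq V$. Define
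\[\lambda(y)=\begin{cases}e\big(g(S^jy)\big)_{L-1-j}&\text{if }S^jy\in V\text{ with }0\leq j<L,\\0&\text{if there is no such }j.\end{cases}\]
This map is continuous on each $S^{-j}V$ and equals $0$ outside the closed set $\bigcup_{j<L}S^{-j}K$. So it is continuous.

We check that $(\lambda(y),\lambda(Sy))$ is always matched. If $S^jy\in V$ with $1\leq j<L$, these are consecutive symbols of one complete word. Otherwise $\lambda(y)$ is $0$ or the last symbol of a complete word, and $\lambda(Sy)$ is $0$ or the first symbol of one.

Put $\val{p_c}=\lambda^{-1}[{\uparrow}c]$ and $\val q=\bigcup_{n\geq0}S^{-n}V$. Then $\rho$ holds everywhere and $q$ fails at $x$.

Let $N$ be a neighbourhood of $x$, which we may shrink to miss $\bigcup_{j<L}S^{-j}K$. The points $y$ with $e(g(y))=e_{2k}$ form a neighbourhood of $z$ contained in $K$. Some orbit from $N$ enters it, necessarily at a time $n\geq L$. Between times $n-L+1$ and $n$, the values of $\lambda$ on this orbit spell $e_{2k}$. Hence $N$ meets $\val{\Diamond\chi}$.
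\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmConnected}]
In the model of Lemma~\ref{LemRefute}, both $\theta_{s,t}$ and $\theta'_{s,t}$ fail at $x$. Together with Lemma~\ref{LemValid}, this shows that each of them is valid on $\Omega$ if and only if $s\not\equiv t$. The formulas are computable from $(s,t)$, and the relation $\not\equiv$ is not computably enumerable.
\end{proof}

The argument also applies to $\bf DTL$. In that logic variables denote arbitrary sets, the connectives are Boolean, $\blacksquare$ denotes interior, and ${*}\psi$ holds at the points whose whole orbit satisfies $\psi$.

\begin{corollary}\label{CorClasses}
For each of the following classes, the valid formulas of $\cL_\Box$, of $\cL$, of $\cL_{\Diamond\forall}$ and of $\bf DTL$ are not computably enumerable:
\begin{enumerate}[label=(\alph*)]
\item the continuous, the smooth, or the linear maps of $\mathbb R^n$, for any $n\geq1$;
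\item the continuous maps, or the homeomorphisms, of any fixed manifold of positive dimension;
\item the continuous maps of $[0,1]$ that preserve Lebesgue measure.
\end{enumerate}
\end{corollary}

\begin{proof}
For the intuitionistic languages, use Theorem~\ref{ThmConnected} and Example~\ref{ExUnstable}. For $\bf DTL$, let $\widetilde\psi$ be obtained from $\psi$ by prefixing every variable and implication with $\blacksquare$, and consider
\[\blacksquare{*}\widetilde\rho\to\blacksquare q\vee\blacksquare{*}\neg\widetilde\chi.\]
Its antecedent defines $U^\circ$. If $s\not\equiv t$, it is valid by Lemma~\ref{LemGood}, because points of $U^\circ$ outside $\blacksquare q$ are good and the orbits of good points avoid $\chi$. If $s\equiv t$, it fails by Lemma~\ref{LemRefute}.
\end{proof}

\section{Concluding Remarks}\label{SecConc}

Intuitionistic temporal logic gives a decision procedure for compact dynamics and for measure-preserving dynamics, and in the second case Poincar\'e's theorem is the only new principle. On manifolds it does not even have an effective proof system. The contrast is visible within compact measure-preserving dynamics: the $\cL$-logic is decidable for the Cantor space and not computably enumerable for the unit interval.

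Our methods leave three cases open. The first arises from Remark~\ref{RemOnto}.

\begin{question}
Is the $\cL_\forall$-logic of measure-preserving systems on compact metric spaces decidable?
\end{question}

The reduction in Section~\ref{SecConnected} needs $\Box$ or $\forall$ to impose $\rho$ at all times. Without them, the logic of $\mathbb R^n$ is decidable for $n\geq2$ \cite{JSL,ITLc}, but the real line validates additional formulas \cite{Jungle}.

\begin{question}
Is the $\{\tnext,\Diamond\}$-logic of the continuous maps of $\mathbb R$ decidable?
\end{question}

Finally, Theorem~\ref{ThmConnected} provides only a lower bound.

\begin{question}
What is the degree of unsolvability of the $\cL$-logic of the continuous maps of $\mathbb R^n$?
\end{question}

\end{document}
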